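\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Global Correspondence between Born-Infeld Type\\ Ricci-Based Gravity Theories and General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Ricci-Based Gravity theory (RBG) can be rewritten as general relativity (GR) with a modified source whenever an algebraic equation for the space-time metric can be solved. This has so far been done source by source or perturbatively. We treat the equation at arbitrary field strength for the Lagrangians $\G(y)$, with $y^2=\det(\delta^\mu_\nu+\epsilon R^\mu{}_\nu)$, coupled to any mixture of causal scalar fields, gauge fields, perfect fluids and collisionless particles. We prove that the Einstein-frame metric and the canonical matter data determine the space-time metric uniquely, for all such sources, if and only if $\epsilon<0$ and $-\G'/2<y\G''\le0$. This includes Eddington-inspired Born-Infeld gravity with $\epsilon<0$. In these theories the solution exists exactly when the potential energy lies below a maximum density, and the Einstein-frame Hamiltonian is given by a max-min formula. The dominant energy condition carries over to the Einstein frame, which yields a positive energy theorem. Uniqueness fails in every nonlinear Palatini $f(R)$ theory.
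\end{abstract}

\noindent\textit{Keywords}: metric-affine gravity; Born-Infeld gravity; Einstein frame; positive energy

\section{Introduction}\label{sec:intro}

Metric-affine theories in which the connection enters only through the symmetric part of the Ricci tensor change the way matter gravitates without adding propagating degrees of freedom \cite{Trivial,Ghosts}. The best known of these Ricci-Based Gravity theories (RBGs) are the Palatini $f(R)$ models and Eddington-inspired Born-Infeld (EiBI) gravity \cite{Vollick,BF}, together with its functional extensions \cite{Functional}. Much of their recent development rests on a correspondence with general relativity (GR). The connection is that of an auxiliary metric $h_{\mu\nu}$ which obeys Einstein's equations, while the space-time metric $g_{\mu\nu}$ is tied to $h_{\mu\nu}$ and to the matter fields by an algebraic equation. Once that equation is solved for $g_{\mu\nu}$, one is left with GR and a new matter action.

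The correspondence has been worked out separately for fluids \cite{DS,Mapping}, scalar fields \cite{Scalars} and electromagnetic fields \cite{DOO}. It is reviewed by Olmo and Rubiera-Garcia \cite{Review}, who identify the elimination of $g_{\mu\nu}$ as the difficult step. Orazi \cite{Orazi} obtained parametric formulas for EiBI gravity with any bosonic source, whose inversion is left to a case by case study. The same map underlies the stress-tensor deformations of field theories \cite{MNT,XLXH}, where it is computed as a series or for special sources. Closest to the present work, Kluso\v{n} \cite{Kluson1,Kluson2} put EiBI gravity with scalars or a fluid in canonical form and reduced the problem to an equation for the spatial part of $g_{\mu\nu}$, which he solved in vacuum and at leading order in the coupling. To our knowledge, there is no general result on the existence or uniqueness of $g_{\mu\nu}$ at finite field strength. Neither can be taken for granted. RBGs may have several branches \cite{Branches}, and we will see that even for a free scalar in EiBI gravity the relation between the kinetic terms of the two frames is two-to-one.

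In this paper we settle the question for the theories of Born-Infeld type. We work with canonical matter data, which are what an initial value problem prescribes, and we use the ratio of the two volume elements in place of the lapse of $g_{\mu\nu}$. The algebraic equation then becomes a saddle-point problem, controlled by two convexity properties of the matter energy density. These properties hold for the usual causal sources and survive the addition of sources, so no symmetry, smallness or alignment of the fields is needed. We obtain a global correspondence in Sec.~\ref{sec:map}, show in Sec.~\ref{sec:sharp} that its conditions on the gravity Lagrangian are necessary, and derive a positive energy theorem in Sec.~\ref{sec:energy}.

\section{Einstein frame representation}\label{sec:EF}

Consider the action
\begin{equation}\label{eq:action}
S=\frac{1}{\epsilon\kappa^2}\int d^4x\sqrt{-g}\,\G(y)+S_m(g_{\mu\nu},\Psi_m)\ ,\qquad y=\sqrt{\det\left(\delta^\mu_\nu+\epsilon g^{\mu\alpha}R_{(\alpha\nu)}(\Gamma)\right)}\ ,
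\end{equation}
in signature $(-+++)$. Throughout the paper $\G$ is smooth on an interval of positive $y$, it has $\G'>0$, and
\begin{equation}\label{eq:w}
w(y)=\frac{1}{y\,\G'(y)^2}
\end{equation}
maps that interval diffeomorphically onto $(0,\infty)$. EiBI gravity has $\G=y-\lambda$. The power-law extensions \cite{Functional}
\begin{equation}\label{eq:power}
\G=\frac{y^\alpha-1}{\alpha}+1-\lambda\ ,\qquad \alpha\neq0,\tfrac12\ ,
\end{equation}
have $w=y^{1-2\alpha}$ and are also included.

Let $q_{\mu\nu}=g_{\mu\nu}+\epsilon R_{(\mu\nu)}$. The coefficient of $\delta R_{(\mu\nu)}$ in the variation of (\ref{eq:action}) is $\sqrt{-h}\,h^{\mu\nu}/2\kappa^2$, where $h_{\mu\nu}=\G' q_{\mu\nu}$. The connection equation then makes $\Gamma$ the Levi-Civita connection of $h_{\mu\nu}$, up to a projective transformation \cite{Trivial}. Taking determinants, one finds $w=\sqrt{-g}/\sqrt{-h}$. We now trade $\G$ for the function $F(w)=2/\G'-w\G$, which satisfies
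\begin{equation}\label{eq:F}
F'=y\G'-\G\ ,\qquad F-wF'=\frac1{\G'}\ ,\qquad F''=-\frac{y^3\G'^3\,\G''}{\G'+2y\G''}\ .
\end{equation}
In particular, $F$ is convex if and only if
\begin{equation}\label{eq:criterion}
-\tfrac12\,\G'<y\,\G''\le0\ .
\end{equation}
For EiBI gravity $F=1+\lambda w$. In terms of $F$, the definition of $h_{\mu\nu}$ and the metric field equation read
\begin{align}
g_{\mu\nu}+\epsilon R_{\mu\nu}(h)&=(F-wF')\,h_{\mu\nu}\ ,\label{eq:E1}\\
\sqrt{-h}\,h^{\mu\nu}&=\sqrt{-g}\left(F'g^{\mu\nu}-\epsilon\kappa^2T^{\mu\nu}\right)\ .\label{eq:E2}
\end{align}
Conversely, (\ref{eq:E1}) with $w=\sqrt{-g}/\sqrt{-h}$ implies that $y$ and $w$ are related by (\ref{eq:w}), so nothing is lost. These two equations follow from varying $\sqrt{-h}\,h^{\mu\nu}$ and $g_{\mu\nu}$ in
\begin{equation}\label{eq:action2}
S=\int d^4x\sqrt{-h}\left[\frac{R(h)}{2\kappa^2}+\frac{1}{\epsilon\kappa^2}\left(\frac12h^{\mu\nu}g_{\mu\nu}-F(w)\right)\right]+S_m(g_{\mu\nu},\Psi_m)\ ,
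\end{equation}
an action which for EiBI gravity appears in Ref.~\cite{DS}. Our task is to solve (\ref{eq:E2}) for $g_{\mu\nu}$, which also enters through $w$ and $T^{\mu\nu}$.

We consider solutions in which both metrics are Lorentzian and share a spacelike slicing, as they do near the GR limit. Let $(N,N^i,\gamma_{ij})$ and $(M,M^i,\sigma_{ij})$ be the lapse, shift and spatial metric of $g_{\mu\nu}$ and $h_{\mu\nu}$, respectively, and put $\Delta=\det\gamma_{ij}$. Minimally coupled matter has a canonical action of the form
\begin{equation}\label{eq:Sm}
S_m=\int d^4x\left(\Theta-N\sqrt{\Delta}\,\rho(\gamma)-N^iP_i\right)\ .
\end{equation}
Here $\Theta$ collects the symplectic terms and any gauge constraints. Neither $\Theta$ nor the momentum density $P_i$ contains the metric, and the energy density $\rho$ contains no derivatives of $\gamma_{ij}$. By the \emph{matter data} we mean the canonical variables and their spatial derivatives at a point. They are held fixed whenever $\gamma_{ij}$ is varied.

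From now on we measure energy densities in units of $1/(|\epsilon|\kappa^2)$ and choose coordinates such that $\sigma_{ij}=\delta_{ij}$ at the point considered. The metrics $g_{\mu\nu}$ with spacelike slices are parametrized by $w>0$, a vector $v^i$ and a positive definite $\gamma_{ij}$, through
\begin{equation}\label{eq:param}
N=\frac{Mw}{\sqrt\Delta}\ ,\qquad N^i=M^i+Mv^i\ .
\end{equation}
One then has $h^{\mu\nu}g_{\mu\nu}=w^2/\Delta-\gamma_{ij}v^iv^j+\tr\gamma$. Apart from $\Theta$ and the Einstein-Hilbert term, the Lagrangian in (\ref{eq:action2}) is $-M^iP_i-M\mathcal{B}$, where
\begin{equation}\label{eq:B}
\mathcal{B}=w\rho(\gamma)+v^iP_i+\eta\left[\frac{w^2}{2\Delta}-\frac12\gamma_{ij}v^iv^j+\frac12\tr\gamma-F(w)\right]\ ,\qquad\eta=-\operatorname{sign}\epsilon\ .
\end{equation}
The solutions of (\ref{eq:E2}) are the stationary points of $\mathcal B$ with respect to $(w,v,\gamma)$. As in Ref.~\cite{Kluson1}, the shift is eliminated at once, with $v^i=\eta\gamma^{ij}P_j$. For $\epsilon<0$ this leaves $\mathcal B=\W-F(w)$, with
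\begin{equation}\label{eq:W}
\W(w,\gamma)=w\rho(\gamma)+\frac{w^2}{2\Delta}+\frac12|P|_\gamma^2+\frac12\tr\gamma\ ,\qquad |P|^2_\gamma=\gamma^{ij}P_iP_j\ .
\end{equation}
Note that $\W$ does not depend on the choice of $\G$. We write $|P|$ for the norm of $P_i$ with respect to $\sigma_{ij}$.

\section{Correspondence between RBG and GR variables}\label{sec:map}

We call a source \emph{admissible} if $\rho$ is smooth in $\gamma$ and the following conditions hold for all matter data.
\begin{enumerate}
\item[(i)] The potential energy $V\equiv\inf_\gamma\rho$ is finite and independent of the slicing, and $\rho\ge V+|P|_\gamma/\sqrt\Delta$.
\item[(ii)] $\rho$ is convex in $s$ along every curve $\gamma_s=\sum_{A=1}^3\exp(c_As)\,e^A\otimes e^A$, where the $e^A$ are a basis of covectors and the $c_A$ are real numbers.
\item[(iii)] $\E\equiv\Delta\rho$ is concave in $s$ along every line of metrics $\gamma+s\,u\otimes u$, where $u$ is a covector.
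\end{enumerate}
Condition (i) is the dominant energy condition for $T_{\mu\nu}+Vg_{\mu\nu}$, and $V$ may have either sign. For a fluid at rest with $\rho+p>0$ and sound speed $c_s$, conditions (ii) and (iii) reduce to $c_s^2\ge-1$ and $c_s^2\le1$.

The curves in (ii) are the geodesics of the space of positive matrices \cite{Bhatia}. By simultaneous diagonalization, they join any two metrics and leave any metric in any direction. Along them, every power of $\Delta$ is an exponential in $s$. For positive semidefinite $S^{ij}$ and $K_{ij}$, the contractions $\gamma_{ij}S^{ij}$ and $\gamma^{ij}K_{ij}$ are sums of exponentials with non-negative coefficients. Sums, products and positive powers of these functions are log-convex, and hence convex. Along the lines in (iii), every minor of $\gamma$ is affine in $s$, and so are $\Delta$ and $\Delta\gamma^{ij}$.

Condition (iii) has a consequence that we will need. Normalize $u$ by $\gamma^{ij}u_iu_j=1$ and write the line as
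\begin{equation}\label{eq:line}
\gamma_\tau=\gamma+(\tau-1)\,u\otimes u\ ,\qquad\Delta_\tau=\tau\Delta\ ,\qquad \tau>0\ .
\end{equation}
The function $\E-V\Delta$ is concave and non-negative for all $\tau>0$. It is therefore non-decreasing, while its quotient by $\tau$ is non-increasing. Any positive semidefinite increment of $\gamma$ is a sum of rank-one increments, so $\Delta(\rho-V)$ is non-decreasing in $\gamma$ and $\rho$ is non-increasing. It follows that
\begin{equation}\label{eq:mono}
\Delta(\rho-V)\ \text{is bounded for bounded }\gamma\ ,\qquad \lim_{a\to\infty}\rho(a\gamma)=V\ .
\end{equation}
The second property shows that potential energies add. Since $\rho$ and $P_i$ also add, any sum of admissible sources is admissible.

\subsection{General sources}\label{sec:general}

Let $\epsilon<0$, let the source be admissible, and fix $w>0$. Every term of (\ref{eq:W}) is convex along the curves in (ii). The last one has second derivative $\frac12\sum_Ac_A^2\exp(c_As)|e^A|^2$, which is positive unless the curve is constant. Moreover, $\W\ge wV+w^2/2\Delta+\frac12\tr\gamma$, which diverges when $\gamma$ grows or degenerates. Hence $\W$ has a minimum $\gamma(w)$, it has no other stationary point in $\gamma$, and its Hessian $\W_{\gamma\gamma}$ at the minimum is positive definite. By the implicit function theorem $\gamma(w)$ is smooth, and so is
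\begin{equation}\label{eq:J}
J(w)=\min_\gamma\W(w,\gamma)\ .
\end{equation}
The ten equations (\ref{eq:E2}) have thus been reduced to the single equation
\begin{equation}\label{eq:single}
J'(w)=F'(w)\ ,\qquad\text{where}\quad J'(w)=\left(\rho+\frac w\Delta\right)_{\gamma=\gamma(w)}\ .
\end{equation}

The main step is to show that $J''<0$. At the point $(w,\gamma(w))$, define the following function of a symmetric matrix $X$:
\begin{equation}
Q(X)=\W_{ww}+2\,\W_{w\gamma}\cdot X+\W_{\gamma\gamma}(X,X)\ .
\end{equation}
It has a unique minimum, and differentiating $\W_\gamma(w,\gamma(w))=0$ shows that this minimum lies at $X=d\gamma/dw$ and equals $J''(w)$. Now take the line (\ref{eq:line}) through $\gamma=\gamma(w)$, with $u$ chosen so that $\gamma^{ij}u_iP_j=0$. Since $\gamma_\tau^{ij}=\gamma^{ij}-(1-1/\tau)u^iu^j$, with $u^i=\gamma^{ij}u_j$, the norm $|P|_\gamma$ is constant on this line. If $w$ is rescaled by the same factor as $\Delta$, we get
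\begin{equation}\label{eq:key}
\W(\tau w,\gamma_\tau)=\frac w\Delta\,\E(\gamma_\tau)+\frac{\tau w^2}{2\Delta}+\frac12|P|^2_\gamma+\frac12\tr\gamma+\frac{\tau-1}{2}\,|u|^2\ .
\end{equation}
The first term is concave in $\tau$ by (iii), and the others are affine. The second derivative at $\tau=1$ is $w^2Q(u\otimes u/w)$, so $Q(u\otimes u/w)\le0$. The allowed covectors $u$ fill at least a circle, and therefore $Q\le0$ at more than one point. As the minimum of $Q$ is attained only once, it is strictly negative, which proves $J''<0$.

It remains to find the range of $J'$. Rotate the axes so that $P_i$ points along the third one. Let $a=1/\gamma^{33}$ and $b=(\gamma_{11}\gamma_{22}-\gamma_{12}^2)^{1/2}$. Then
\begin{equation}\label{eq:ab}
\Delta=ab^2\ ,\qquad |P|^2_\gamma=|P|^2/a\ ,\qquad\tr\gamma\ge a+2b\ ,
\end{equation}
with equality for $\gamma=\operatorname{diag}(b,b,a)$. Condition (i) completes a square in (\ref{eq:W}), and the inequality of arithmetic and geometric means gives
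\begin{equation}
\W-wV\ge\frac{(w/b+|P|)^2}{2a}+\frac a2+b\ge|P|+\frac wb+b\ge|P|+2\sqrt w\ .
\end{equation}
Therefore
\begin{equation}\label{eq:lower}
J(w)\ge|P|+2\sqrt w+wV\ .
\end{equation}
For small $w$, evaluate $\W$ on $\gamma=\operatorname{diag}(b,b,|P|+b)$ with $b=w^{1/4}$. There $w/\Delta\le w^{1/4}$, so by (\ref{eq:mono}) the first two terms of (\ref{eq:W}) tend to zero, while the last two tend to $|P|$. Thus $J(0^+)=|P|$, and (\ref{eq:lower}) together with concavity forces $J'(0^+)=+\infty$. For large $w$, the choice $\gamma_{ij}=\sqrt w\,\delta_{ij}$ gives $J\le w\rho(\sqrt w\,\delta)+2\sqrt w+|P|^2/(2\sqrt w)$. With (\ref{eq:mono}) and (\ref{eq:lower}) this yields $J/w\to V$, and so $J'(\infty)=V$.

Suppose now that $F$ is convex, and define
\begin{equation}
\rho_{\max}=\lim_{w\to\infty}F'(w)\in(-\infty,+\infty]\ .
\end{equation}
Then $J'-F'$ decreases strictly from $+\infty$ to $V-\rho_{\max}$. Equation (\ref{eq:single}) has one root if $V<\rho_{\max}$ and none otherwise, and the root maximizes $J-F$. Since $J''-F''<0$, it depends smoothly on $h_{\mu\nu}$, and on the matter data wherever $\rho$ and $P_i$ do. The metric $g_{\mu\nu}$ enters (\ref{eq:action2}) without derivatives, so substituting its solution back gives an action for the remaining field equations. That action is
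\begin{equation}\label{eq:GRaction}
S=\frac1{2\kappa^2}\int d^4x\sqrt{-h}\,R(h)+\int d^4x\left(\Theta-M\sqrt{\det\sigma}\,\tilde\rho-M^iP_i\right)\ ,
\end{equation}
where, in the frame $\sigma_{ij}=\delta_{ij}$,
\begin{equation}\label{eq:maxmin}
\tilde\rho=\max_{w>0}\,\min_{\gamma>0}\left[w\rho(\gamma)+\frac{w^2}{2\det\gamma}+\frac12\gamma^{ij}P_iP_j+\frac12\tr\gamma-F(w)\right]\ .
\end{equation}
We have proved our main result.

\medskip\noindent\textbf{Global correspondence.} \textit{Let $\epsilon<0$, let $\G$ satisfy (\ref{eq:criterion}), and let the source be admissible. Take any Lorentzian metric $h_{\mu\nu}$, any slicing that is spacelike for it, and any matter data. If $V<\rho_{\max}$, then (\ref{eq:E2}) has exactly one solution $g_{\mu\nu}$ with spacelike slices. If $V\ge\rho_{\max}$, it has none. Consequently, up to projective transformations, the solutions of (\ref{eq:action}) whose slices are spacelike for both metrics are in one-to-one correspondence with the solutions of the GR theory (\ref{eq:GRaction})--(\ref{eq:maxmin}) with spacelike slices.}
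\medskip

The metric is recovered from the saddle point through (\ref{eq:param}). Finding it requires a strictly convex minimization and the root of a monotonic function, so there are no spurious branches to discard. Equation (\ref{eq:single}) also gives $\rho<\rho_{\max}$, however large the data are. For the models (\ref{eq:power}), the criterion (\ref{eq:criterion}) reads $\frac12<\alpha\le1$, and $\rho_{\max}=\lambda-1+1/\alpha$. EiBI gravity lies at the edge of this range.

The result does not single out a slicing. If $\xi_\mu$ is a null covector of $g_{\mu\nu}$, then (\ref{eq:E2}) and (i) give $h^{\mu\nu}\xi_\mu\xi_\nu=wT^{\mu\nu}\xi_\mu\xi_\nu\ge0$. The half-cone of $h$-timelike covectors that contains $dt$ is connected and thus meets no $g$-null covector, so it consists of $g$-timelike covectors. Every slicing that is spacelike for $h_{\mu\nu}$ is then spacelike for $g_{\mu\nu}$, and by uniqueness it leads to the same metric.

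\subsection{Scalar and gauge fields}\label{sec:fields}

Consider any number of scalars, with a positive definite target-space metric and a potential $V(\phi)$, coupled to Yang-Mills fields with a compact gauge group. Their Hamiltonian gives
\begin{equation}\label{eq:YMH}
\E=\frac12\Pi+\frac12\gamma_{ij}S^{ij}+\frac12\Delta\gamma^{ij}K_{ij}+V\Delta\ ,
\end{equation}
where $\Pi=\pi\cdot\pi$, $S^{ij}=E^i\cdot E^j+B^i\cdot B^j$ and $K_{ij}=D_i\phi\cdot D_j\phi$. These three objects are positive semidefinite and independent of $\gamma$. Each term of (\ref{eq:YMH}) is affine on rank-one lines, which gives (iii). Each term of $\E/\Delta-V$ is a non-negative sum of exponentials on the curves in (ii). Condition (i) is the usual dominant energy condition of these fields.

Non-canonical fields can be handled in one stroke. Let the Lagrangian be $L(Y)$, where either $Y=-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ (and $L$ may also depend on $\phi$) or $Y=-\frac14F_{\mu\nu}F^{\mu\nu}$. We assume the standard conditions for hyperbolic and subluminal propagation,
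\begin{equation}\label{eq:causalL}
L_Y>0\ ,\qquad L_{YY}>0\ ,\qquad L_Y+2YL_{YY}>0\ .
\end{equation}
They are required on a domain $-\infty<Y<Y_0$ with $0<Y_0\le\infty$, and $L_Y$ must diverge at $Y_0$ if $Y_0$ is finite. For the scalar put $A=\pi^2/\Delta$ and $C=\gamma^{ij}\partial_i\phi\,\partial_j\phi$. For the electromagnetic field put $A=\gamma_{ij}E^iE^j/\Delta$ and $C=\gamma_{ij}B^iB^j/\Delta$, where $E^i$ is the canonical momentum. In both cases the Legendre transformation gives $A=L_Y^2(2Y+C)$ and $\rho=A/L_Y-L$. With $\zeta=L_Y$ and $U(\zeta)=YL_Y-L$, so that $U'=Y$, this can be written as
\begin{equation}\label{eq:kmin}
\rho=\min_\zeta\left[\frac A{2\zeta}+\frac{\zeta C}2+U(\zeta)\right]\ .
\end{equation}
Indeed, the derivative of the bracket is $Y+C/2-A/2\zeta^2$. It increases strictly with $\zeta$, it is non-positive at $Y=-C/2$, and it is positive near $Y_0$. Its only zero is the solution of $A=L_Y^2(2Y+C)$.

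By (\ref{eq:kmin}), $\E$ is a minimum of functions that are affine on rank-one lines, so (iii) holds. Next, $dU/d\ln\zeta=YL_Y$ is increasing, because (\ref{eq:causalL}) implies $L_Y+YL_{YY}>0$ for either sign of $Y$. The bracket is therefore jointly convex in $(\ln\zeta,s)$ along the curves in (ii), and minimizing over one variable preserves convexity in the other \cite{BV}. Finally, convexity of $L$ gives $U\ge-L(0)$. Hence $V=-L(0)$ and $\rho-V\ge\sqrt{AC}\ge|P|_\gamma/\sqrt\Delta$, which is (i).

As an explicit example, take EiBI gravity with $\epsilon<0$ and $\lambda=1$. For a Maxwell electric field of magnitude $E$ along the third axis, the unique minimizer has the symmetry of the data, $\gamma=\operatorname{diag}(b,b,a)$. Minimizing over $a$ turns the bracket in (\ref{eq:maxmin}) into $wE^2/2b^2+w/b+b-w-1$. Stationarity in $w$ gives $b^2-b=E^2/2$, and so
\begin{equation}
\tilde\rho=b-1=\tfrac12\left(\sqrt{1+2E^2}-1\right)\ .
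\end{equation}
This is the Born-Infeld energy density, in agreement with Ref.~\cite{DOO}.

A free scalar in the same theory shows why canonical variables are needed. If the field has no spatial gradient, (\ref{eq:E2}) gives $h_{00}/g_{00}=(1+\rho)^{3/2}(1-\rho)^{-1/2}$ and $\sigma_{ij}=(1-\rho^2)^{1/2}\gamma_{ij}$. The Einstein-frame kinetic term $Z=h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ and the momentum are then
\begin{equation}\label{eq:fold}
-Z=\frac{2\rho\,(1-\rho)^{1/2}}{(1+\rho)^{3/2}}\ ,\qquad\pi^2=\frac{2\rho}{(1-\rho^2)^{3/2}}\ ,\qquad0\le\rho<1\ .
\end{equation}
The first function vanishes at both ends and has a maximum at $\rho=\frac12$. The inversion $X=X(Z)$ on which the Lagrangian form of the map relies \cite{Scalars,Review}, where $X=g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=-2\rho$, is therefore two-valued. The second function increases from $0$ to $\infty$, and the single Hamiltonian $\tilde\rho(\pi)$ covers both branches.

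\subsection{Fluids}\label{sec:fluids}

For dust and collisionless matter, with particle mass $m\ge0$ and a non-negative distribution $d\mathcal N$ of canonical momenta $\ell_i$ with compact support, one has
\begin{equation}
\rho=\int\sqrt{\frac{m^2+\gamma^{ij}\ell_i\ell_j}{\Delta}}\,d\mathcal N\ ,\qquad\E=\int\sqrt{m^2\Delta+\Delta\gamma^{ij}\ell_i\ell_j}\,d\mathcal N\ .
\end{equation}
The first integrand is log-convex on the curves in (ii), and the second is the square root of an affine function on rank-one lines. Condition (i) holds with $V=0$ by the triangle inequality.

Consider now a perfect fluid with rest-frame energy density $e(n)$ at fixed entropy per particle, defined for all number densities $n>0$. Its enthalpy per particle is $\mu=de/dn>0$ and its pressure is $p=n\mu-e$. We assume that $c_s^2=d\ln\mu/d\ln n$ lies in $(0,1]$, and that $e$ and $n/\mu$ tend to zero with $n$. Then $0\le p\le e$, which gives (i) with $V=0$. The matter data are $P_i$, the entropy per particle and the number $D>0$ of particles per coordinate volume. The fluid Hamiltonian \cite{Brown} can be written as
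\begin{equation}\label{eq:fluid}
\rho=\max_\mu\left[\sqrt{\frac{\mu^2D^2+|P|^2_\gamma}{\Delta}}-p(\mu)\right]\ .
\end{equation}
To see this, note that $dp/d(\mu^2)=n/2\mu$ is non-decreasing, so $p$ is convex and the bracket is concave as a function of $\mu^2$. The stationarity condition is
\begin{equation}
n^2+\frac{n^2}{\mu^2}\frac{|P|^2_\gamma}{D^2}=\frac{D^2}\Delta\ .
\end{equation}
Its left-hand side increases strictly from $0$ to $\infty$, so it has a unique and smooth solution. It states that $D=\sqrt\Delta\,n\,u^0$, where $u^0=(1+|P|^2_\gamma/\mu^2D^2)^{1/2}$ is the Lorentz factor. The bracket then equals $(e+p)(u^0)^2-p$, as it should.

Equation (\ref{eq:fluid}) is a maximum of functions satisfying (ii), so it satisfies (ii). To check (iii), put $z=\mu^2\Delta$, which gives
\begin{equation}
\E=\max_z\left[\sqrt{zD^2+\Delta\gamma^{ij}P_iP_j}-\Delta\,p\big(\sqrt{z/\Delta}\big)\right]\ .
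\end{equation}
On a rank-one line, the first term is the square root of an affine function of $(z,s)$. The function $\Delta\,p(\sqrt{z/\Delta})$ is the perspective of the convex function $\mu^2\mapsto p$, and so it is jointly convex in $(z,\Delta)$ on its convex domain \cite{BV}. The bracket is therefore jointly concave in $(z,s)$, and its maximum over $z$ is concave in $s$.

All the sources of the last two subsections are thus admissible, and so is any mixture of them. This covers, for instance, several fluids in relative motion together with non-Abelian gauge fields and charged scalars. For such mixtures the deformation matrix $g^{\mu\alpha}h_{\alpha\nu}$ no longer takes the simple form that is used for a single source.

\section{Theories without a global correspondence}\label{sec:sharp}

The conditions imposed on the gravity Lagrangian cannot be relaxed. To show this it is enough to use one canonical scalar, with momentum $\pi$, gradient $k$ along the third axis and a constant potential $V$:
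\begin{equation}\label{eq:scalar}
\rho=\frac{\pi^2}{2\Delta}+\frac12k^2\gamma^{33}+V\ ,\qquad|P|=|\pi k|\ .
\end{equation}
The constant $V$ may have either sign. Changing it is equivalent to changing the additive constant in $\G$.

First let $\epsilon<0$ and suppose that $F$ is not convex. There are then $w_1<w_2$ with $d\equiv F'(w_1)-F'(w_2)>0$. The properties of $J$ found in Sec.~\ref{sec:general} do not depend on $F$. Using (\ref{eq:ab}) and minimizing over $a$, we obtain
\begin{equation}\label{eq:Jscalar}
J(w)=wV+\min_{b>0}\left[\sqrt{(w+\pi^2)(k^2+w/b^2)}+b\right]\ .
\end{equation}
The difference $J'(w_1)-J'(w_2)$ is continuous in $(\pi,k)$ and independent of $V$. For $\pi=0$, rescaling $b$ shows that $J=wV+j(k)\sqrt w$ with $j(k)\ge|k|$, so the difference can be made arbitrarily large. Next take $\pi=K$ and $k=K^2$, with $K\to\infty$. The minimum in (\ref{eq:Jscalar}) is at least $k\sqrt{w+\pi^2}$, and the choice $b=K^{-1/3}$ shows that it exceeds this value by $O(K^{-1/3})$. Hence, for each $w$,
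\begin{equation}
J(w)-K^3-\left(V+\tfrac12K\right)w\longrightarrow0\ .
\end{equation}
Concave functions that tend to zero on an open interval have derivatives that tend to zero, so the difference can also be made arbitrarily small. For some $(\pi,k)$ it therefore equals $d$. Choosing $V$ so that $J'(w_1)=F'(w_1)$, we find that both $w_1$ and $w_2$ solve (\ref{eq:single}).

Now let $\epsilon>0$, with any $F$, and take $\pi=0$ and $k\neq0$. Then $v^i=0$, and with $\gamma=\sqrt w\,\hat\gamma$ and $\hat\Delta=\det\hat\gamma$, Eq.~(\ref{eq:B}) becomes
\begin{equation}
-\mathcal B=\sqrt w\,\Phi(\hat\gamma)-wV-F(w)\ ,\qquad\Phi=\frac1{2\hat\Delta}+\frac12\tr\hat\gamma-\frac12\hat\gamma^{ij}k_ik_j\ .
\end{equation}
Stationarity in $\hat\gamma$ is the matrix equation $k\otimes k=\hat\gamma/\hat\Delta-\hat\gamma^2$. It implies that $k_i$ is an eigenvector of $\hat\gamma$, and that the two transverse eigenvalues both equal $1/\hat\Delta$. Writing this common value as $x^{-1/2}$, the third eigenvalue is $x^{3/2}$, and one finds
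\begin{equation}\label{eq:cubic}
k^2=x-x^3\ ,\qquad\Phi=x^{-1/2}+x^{3/2}\ .
\end{equation}
For $k^2>k_*^2\equiv2/(3\sqrt3)$ there is no positive root. No metric $g_{\mu\nu}$ with spacelike slices exists in that case, whatever $F$ and $V$ are.

For $0<k^2<k_*^2$ there are two roots. The corresponding values $\Phi_\pm$ exceed the value $\Phi_*$ at the double root $x=1/\sqrt3$, and they tend to it as $k\to k_*$. The remaining equation is $\chi_\pm(w)=V$, where $\chi_\pm=\Phi_\pm/(2\sqrt w)-F'(w)$. Define $\chi_*$ in the same way from $\Phi_*$. If $\chi_*$ is not constant, choose $V$ strictly between two of its values. For $k$ close to $k_*$, both $\chi_+$ and $\chi_-$ then take the value $V$. If $\chi_*$ is constant, they both take every value above that constant. In either case there are two solutions with different $\hat\gamma$.

Finally, consider Palatini $f(R)$ gravity on any interval where $f_R>0$ and $f_{RR}\ne0$. Here $g_{\mu\nu}=\sqrt w\,h_{\mu\nu}$ with $w=f_R^{-2}$. The analogue of $\mathcal B$ is $w\rho(\sqrt w\,\delta)-F(w)$, where now $F=w(f-Rf_R)/2\kappa^2$. For the source (\ref{eq:scalar}), stationarity in $w$ reads
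\begin{equation}
-\frac{\pi^2}{4w^{3/2}}+\frac{k^2}{4w^{1/2}}+V=F'(w)\ .
\end{equation}
Given any $w_1\neq w_2$, the difference between the left-hand sides at these points takes every real value as $(\pi,k)$ vary. After adjusting $V$, both points are solutions. There is no conflict with the single-valued Einstein-frame Lagrangian of quadratic $f(R)$ gravity \cite{Scalars,Review}, since it is the Legendre transform of that Lagrangian which is multivalued. Together with Sec.~\ref{sec:general}, these examples give a complete criterion.

\medskip\noindent\textbf{Classification.} \textit{In a theory (\ref{eq:action}), the metric $h_{\mu\nu}$ and the matter data determine at most one metric $g_{\mu\nu}$ with spacelike slices, for all admissible sources, if and only if $\epsilon<0$ and $-\G'/2<y\G''\le0$. No nonlinear Palatini $f(R)$ theory has this property. For $\epsilon>0$ existence fails as well, when a scalar with $\pi=0$ has $\epsilon\kappa^2\sigma^{ij}\partial_i\phi\,\partial_j\phi>2/(3\sqrt3)$.}

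\section{Energy conditions and positive energy}\label{sec:energy}

Let us return to the theories with a global correspondence, and write the equations of (\ref{eq:GRaction}) as $G_{\mu\nu}(h)=\kappa^2\tilde T_{\mu\nu}$. An observer normal to the slices measures the energy density $\tilde\rho$ and a momentum density of norm $|P|$. Inserting (\ref{eq:lower}) into (\ref{eq:maxmin}) gives
\begin{equation}\label{eq:DEC}
\tilde\rho\ge|P|+\tilde V\ ,\qquad\tilde V=\max_{w>0}\left[2\sqrt w+wV-F(w)\right]\ .
\end{equation}
Here $\tilde V$ is the image of the potential energy under the map, and for EiBI gravity it equals $1/(\lambda-V)-1$. Equation (\ref{eq:DEC}) holds in every slicing that is spacelike for $h_{\mu\nu}$, so $\tilde T_{\mu\nu}+\tilde Vh_{\mu\nu}$ satisfies the dominant energy condition.

Normalize the theory by $\G(1)=0$ and $\G'(1)=1$, so that there is no cosmological constant. Then $F(1)=2$ and $F'(1)=1$, and $g_{\mu\nu}=h_{\mu\nu}$ in vacuum. Taking $w=1$ in (\ref{eq:DEC}) shows that $\tilde V\ge V$. If $V\ge0$, then $\tilde T_{\mu\nu}$ itself satisfies the dominant energy condition.

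We can now use the positive energy theorem of GR \cite{SY,Witten,PT}. It states that a complete, orientable, asymptotically flat initial data set without boundary which satisfies $\tilde\rho\ge|P|$ has a total four-momentum with $E_{ADM}\ge|\vec p_{ADM}|$, and that $E_{ADM}=0$ only for data induced on a slice of Minkowski space. If the source vanishes outside a spatially compact region, the two metrics coincide there and have the same ADM four-momentum. If moreover $E_{ADM}=0$, then $\tilde\rho=0$ on the slice. Since $\tilde\rho\ge J(1)-2\ge|P|+V$, we get $P_i=0$ and $J(1)=2$, and the maximum in (\ref{eq:maxmin}) lies at $w=1$. Finally, $\rho\ge0$, and $1/\Delta+\tr\gamma\ge4$ with equality only for $\gamma_{ij}=\delta_{ij}$. Hence $J(1)=2$ requires $\gamma_{ij}=\delta_{ij}$ and $\rho=0$.

\medskip\noindent\textbf{Positive energy.} \textit{Let $\epsilon<0$, and let $\G$ satisfy (\ref{eq:criterion}) with $\G(1)=0$ and $\G'(1)=1$. Consider a solution with an admissible source of spatially compact support and $V\ge0$. Take an orientable slice without boundary, spacelike for both metrics, which consists of a compact region and finitely many asymptotically flat ends. Then the ADM four-momentum of $g_{\mu\nu}$ at each end satisfies $E_{ADM}\ge|\vec p_{ADM}|$. If $E_{ADM}=0$, then $\rho=0$ and $g_{\mu\nu}=h_{\mu\nu}$ on the slice, and the data of $h_{\mu\nu}$ are those of Minkowski space.}
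\medskip

The idea of importing positivity from an Einstein frame is familiar from metric $f(R)$ gravity \cite{MS}, and what was missing here is the inequality (\ref{eq:DEC}). For perfect fluids in EiBI gravity, Delsate and Steinhoff \cite{DS} showed that the null energy condition carries over to the Einstein frame, and they stated that the dominant one can be violated for either sign of $\epsilon$. Our result excludes this for $\epsilon<0$ when the physical source is admissible, $V\ge0$ and the two metrics share a spacelike slicing. As a check, their formulas with $\lambda=1$ give the rest-frame relation $\tilde e-\tilde p=2[(1-e)(1+p)]^{-1/2}-2$, which is non-negative when $|p|\le e<1$.

\section{Conclusion}

We have shown that the correspondence between RBGs and GR is global for the Born-Infeld type theories with $\epsilon<0$ and $-\G'/2<y\G''\le0$. Provided that the potential energy stays below $\rho_{\max}$, it holds at any field strength and for any mixture of the standard causal sources. Every solution of GR with the Hamiltonian (\ref{eq:maxmin}) lifts to one and only one solution of the RBG. In the other theories of the family, and in nonlinear Palatini $f(R)$ gravity, the same Einstein-frame data can describe different space-time metrics. Where the correspondence is global, it also preserves the dominant energy condition and makes the total energy positive.

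Some questions lie outside these results. An invertible map does not guarantee hyperbolic matter equations. In the example (\ref{eq:fold}), where $(\partial\tilde\rho/\partial\pi)^2=-Z$, the Hamiltonian stops being convex in $\pi$ at $\rho=\frac12$, so well-posedness has to be examined separately. The correspondence also ends where $h_{\mu\nu}$ degenerates, as it does at the cosmological bounce of EiBI gravity \cite{BF,DS}. Finally, we have not treated fermions, nor RBGs that are neither of the form (\ref{eq:action}) nor of the $f(R)$ type. The classification of those theories remains open.

\end{document}
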